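# Global regularity for the 2D generalized MHD equations from two linear estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiu and Zhao proved global regularity for the two-dimensional generalized MHD equations when $0\le\alpha<1/2$, $\beta\ge1$ and $3\alpha+2\beta>3$. We give a short proof. After the standard $H^1$ bound, two linear smoothing estimates, each used once, control the Beale–Kato–Majda integral. No intermediate nonlinear energy estimate, bootstrap or maximal regularity theorem is needed.

## 1. Introduction

Let $\Lambda=(-\Delta)^{1/2}$. On $\mathbb R^2$ consider

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nu\Lambda^{2\alpha}u&=-\nabla P+b\cdot\nabla b,\\
\partial_tb+u\cdot\nabla b+\Lambda^{2\beta}b&=b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}&=(u_0,b_0).
\end{aligned}\tag{1}
$$

As in [JZ1], we take $\nu=1$ if $\alpha>0$ and $\nu=0$ if $\alpha=0$. Other positive diffusion coefficients only change the constants below. Write $\omega=\operatorname{curl}u$ and $j=\operatorname{curl}b$.

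**Theorem.** *Let $0\le\alpha<\frac12$, $\beta\ge1$ and $3\alpha+2\beta>3$. Let $u_0,b_0\in H^k(\mathbb R^2)$ be divergence free, with $k>2$. Then (1) has a unique global solution with*

$$
(u,b)\in C([0,\infty);H^k),\qquad \nu\Lambda^\alpha u,\ \Lambda^\beta b\in L^2_{\rm loc}([0,\infty);H^k).
$$

This is the main theorem of Jiu and Zhao [JZ1]. They also assume $k>\alpha+\beta$, which we do not use.

### Known results

The theorem improved a result of Tran, Yu and Zhai [TYZ]. The case $\alpha=0$, $\beta>3/2$ was found independently by Yamazaki [Y1] and by Yuan and Bai [YB]. The case $\alpha>1/3$, $\beta=1$ is also in [Y2].

Larger ranges are now known. Cao, Wu and Yuan [CWY] and Jiu and Zhao [JZ2] treated $\nu=0$, $\beta>1$. Fan, Malaikah, Monaquel, Nakamura and Zhou [F] treated $\alpha>0$, $\beta=1$. Logarithmic refinements are due to Agelas [A], Ye [Ye], and Yuan and Zhao [YZ]. To my knowledge the case $\nu=0$, $\beta=1$ remains open.

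### What is new

The contribution is a simpler proof of the Theorem. It does not address the larger ranges just mentioned.

Like the earlier proofs, ours starts from the $H^1$ bound and ends with a continuation criterion. The work lies between these two points.

| Proof | Range | Steps after the $H^1$ bound |
|---|---|---|
| [JZ1] | the Theorem | A nonlinear energy estimate for $\Lambda^{\alpha+\beta-1}j$, using eight Gagliardo–Nirenberg inequalities and Gronwall's lemma. For $\alpha>0$, also an $L^p$ bound for $\omega$ and a second nonlinear energy estimate, for $(\nabla\omega,\nabla j)$. |
| [JZ2], [Ye] | $\nu=0$, $\beta>1$ | $L^1$ bounds for derivatives of the diffusion kernel, preliminary bounds for $b$ and its first derivatives, and a Gronwall loop between $\omega$ and $\nabla j$. |
| [F], [YZ] | $\alpha>0$, $\beta=1$ | Maximal regularity for the heat equation in $L^p$, a Gronwall loop between $\omega$ and $\nabla j$, and further regularity estimates. |
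| Here | the Theorem | Two linear estimates. |

The observation is that, in the range of the Theorem, the two equations can be used one after the other as *linear* equations.

1. The $H^1$ bound already puts the forcing of the induction equation in $H^\alpha$. Plancherel's theorem then gives $\nabla j\in H^s$ for $s<\alpha+2\beta-2$.
2. The vorticity equation turns an $L^p$ forcing into an $L^\infty$ solution when $p>1/\alpha$ or $p=\infty$, whatever the divergence-free drift. The space $H^s$ embeds in such an $L^p$ when $s>1-2\alpha$.

Both statements hold in a time-integrated sense. The two conditions on $s$ are compatible exactly when $3\alpha+2\beta>3$. As a by-product, the Beale–Kato–Majda integral is bounded by a cubic polynomial in the energy norms; see (9).

The individual tools are classical. The $H^1$ bound is from [TYZ], and we reprove it. Duhamel's formula for the induction equation is also used in [F, JZ2]. The Lemma in Section 3 is proved by Nash's argument [N]. For fractional diffusion with drift, such smoothing bounds appear in [CC, MM], and testing against the adjoint equation appears in [KN]. Viscosity is also used to bound $\omega$ directly in [YZ], through a nonlinear maximum principle and an $L^\infty$ estimate for $\Delta b+b\cdot\nabla u$.

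## 2. Notation and standard facts

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^2)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, and $L^qX$ for $L^q(0,T;X)$. Besides Sobolev embedding and interpolation, we use

$$
\|fg\|_{H^r}\le C\|f\|_{H^r}\|g\|_{H^{3/2}}\qquad(0\le r\le\tfrac32).\tag{2}
$$

This holds for $r=0$ because $H^{3/2}\subset L^\infty$, for $r=3/2$ because $H^{3/2}$ is an algebra, and in between by interpolation.

We use the same local theory and continuation criterion as [JZ1]; see [BKM, CKS] and [MB, Chapter 3].

**Continuation criterion.** *For divergence-free data in $H^k$, $k>2$, system (1) has a unique solution on a maximal interval $[0,T)$, with $(u,b)\in C([0,T);H^k)$ and $\nu\Lambda^\alpha u,\Lambda^\beta b\in L^2_{\rm loc}([0,T);H^k)$. If $T<\infty$, then*

$$
\int_0^T\big(\|\omega\|_\infty+\|j\|_\infty\big)\,dt=\infty.\tag{3}
$$

The proof is the one for ideal MHD, since the dissipative terms have a good sign. Indeed, for $U=(u,b)$ and any real $k>2$, the Kato–Ponce commutator estimate [KP] and the logarithmic Sobolev inequality [BKM, KT] give

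$$
\frac d{dt}\|U\|_{H^k}^2\le C\|\nabla U\|_\infty\|U\|_{H^k}^2,\qquad
\|\nabla U\|_\infty\le C\big(1+\|U\|_2+\|(\omega,j)\|_\infty\big)\log\big(e+\|U\|_{H^k}\big).
$$

Since $\|U\|_2$ is nonincreasing, a finite integral in (3) keeps $\|U\|_{H^k}$ bounded, and the solution extends.

## 3. A linear lemma

**Lemma.** *Let $0\le\alpha<\frac12$ and $T<\infty$. Let $p=\infty$ if $\alpha=0$, and $1/\alpha<p<\infty$ if $\alpha>0$. Suppose that $u\in C([0,T);H^k)$, $k>2$, is divergence free, and that $\omega\in C([0,T);H^1)\cap C^1([0,T);L^2)$ solves*

$$
\partial_t\omega+u\cdot\nabla\omega+\nu\Lambda^{2\alpha}\omega=f,\qquad\omega(0)=\omega_0 .
$$

*Then, with $C=C(\alpha,p,T)$ independent of $u$,*

$$
\|\omega\|_{L^1L^\infty}\le T\|\omega_0\|_\infty+C\|f\|_{L^1L^p}.
$$

*Proof.* Fix $t<T$ and $\psi\in C_c^\infty$ with $\|\psi\|_1=1$. Let $\phi$ solve the adjoint problem

$$
\partial_\tau\phi-u(t-\tau)\cdot\nabla\phi+\nu\Lambda^{2\alpha}\phi=0,\qquad\phi(0)=\psi .
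$$

This equation is linear with a bounded Lipschitz drift, so it has a solution in $C([0,t];H^1)\cap C^1([0,t];L^2)$. The $\tau$-derivative of $\langle\omega(t-\tau),\phi(\tau)\rangle$ is $-\langle f(t-\tau),\phi(\tau)\rangle$. Hence

$$
\langle\omega(t),\psi\rangle=\langle\omega_0,\phi(t)\rangle+\int_0^t\langle f(t-\tau),\phi(\tau)\rangle\,d\tau.\tag{4}
$$

We claim that, with $1/p+1/p'=1$ and some $\theta\in[0,1)$,

$$
\|\phi(\tau)\|_1\le1,\qquad\|\phi(\tau)\|_{p'}\le C\tau^{-\theta}.\tag{5}
$$

The first bound is the usual $L^1$ contraction. Test the equation with $\Phi'(\phi)$, where $\Phi(z)=\sqrt{z^2+\varepsilon^2}-\varepsilon$. The drift term vanishes. If $\alpha>0$, then since $\Phi'$ is increasing,

$$
\langle\Lambda^{2\alpha}\phi,\Phi'(\phi)\rangle
=c_\alpha\iint\frac{(\phi(x)-\phi(y))\,(\Phi'(\phi(x))-\Phi'(\phi(y)))}{|x-y|^{2+2\alpha}}\,dx\,dy\ge0 .
$$

Thus $\int\Phi(\phi(\tau))\le\int\Phi(\psi)\le1$, and we let $\varepsilon\to0$. If $\alpha=0$, then $p'=1$ and (5) holds with $\theta=0$.

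If $\alpha>0$, put $Y=\|\phi\|_2^2$, so that $Y'=-2\|\Lambda^\alpha\phi\|_2^2$. The $L^1$ bound gives $|\hat\phi|\le C$. Splitting the Plancherel integral at $|\xi|=R$ therefore yields

$$
Y\le C_0R^2+R^{-2\alpha}\|\Lambda^\alpha\phi\|_2^2 .
$$

Choosing $C_0R^2=Y/2$ gives $Y'\le-cY^{1+\alpha}$, and so $Y\le C\tau^{-1/\alpha}$. By Hölder's inequality,

$$
\|\phi\|_{p'}\le\|\phi\|_1^{1-2/p}\,Y^{1/p}\le C\tau^{-1/(\alpha p)} .
$$

This proves (5) with $\theta=1/(\alpha p)<1$.

Insert (5) into (4) and take the supremum over $\psi$:

$$
\|\omega(t)\|_\infty\le\|\omega_0\|_\infty+C\int_0^t\tau^{-\theta}\|f(t-\tau)\|_p\,d\tau .
$$

Integrating over $0<t<T$ proves the Lemma. ∎

## 4. Proof of the Theorem

Suppose that the maximal time $T$ is finite. Constants $C$ may depend on $T$ and on the exponents, but not on the solution. Taking the curl of (1) gives

$$
\begin{aligned}
\partial_t\omega+u\cdot\nabla\omega+\nu\Lambda^{2\alpha}\omega&=b\cdot\nabla j,\\
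\partial_tj+u\cdot\nabla j+\Lambda^{2\beta}j&=b\cdot\nabla\omega+Q,
\end{aligned}\tag{6}
$$

where $Q=\sum_i(\nabla^\perp b_i\cdot\partial_iu-\nabla^\perp u_i\cdot\partial_ib)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. In particular $|Q|\le C|\nabla u||\nabla b|$. Since $k>2$, the first equation shows that $\omega$ has the regularity required in the Lemma.

### Step 1. The standard $H^1$ bound

Since $\beta\ge1$, we have $\|\nabla h\|_2^2\le\|h\|_2^2+\|\Lambda^\beta h\|_2^2$ for every $h$. So the energy identity

$$
\frac12\frac d{dt}\big(\|u\|_2^2+\|b\|_2^2\big)+\nu\|\Lambda^\alpha u\|_2^2+\|\Lambda^\beta b\|_2^2=0
$$

gives $u,b\in L^\infty L^2$ and $j\in L^2L^2$.

Put $W=\|\omega\|_2^2+\|j\|_2^2$ and test (6) with $(\omega,j)$. The two terms containing $b\cdot\nabla$ cancel. We use Ladyzhenskaya's inequality $\|h\|_4^2\le C\|h\|_2\|\nabla h\|_2$ and the identity $\|\nabla v\|_2=\|\operatorname{curl}v\|_2$ for divergence-free $v$. They give

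$$
\begin{aligned}
W'+2\nu\|\Lambda^\alpha\omega\|_2^2+2\|\Lambda^\beta j\|_2^2
&\le C\|\nabla u\|_2\|\nabla b\|_4^2\le C\|\omega\|_2\|j\|_2\|\nabla j\|_2\\
&\le\|\Lambda^\beta j\|_2^2+C(1+\|j\|_2^2)\,W .
\end{aligned}
$$

By Gronwall's lemma, $u\in L^2H^{1+\alpha}$ and $b\in L^\infty H^1\cap L^2H^2$. (For $\alpha=0$ the first assertion follows from the bound on $W$.) Since $\|b\|_{H^{3/2}}^2\le\|b\|_{H^1}\|b\|_{H^2}$, we obtain

$$
E:=\|u\|_{L^2H^{1+\alpha}}+\|b\|_{L^4H^{3/2}}<\infty.\tag{7}
$$

### Step 2. The magnetic field

Because $3\alpha+2\beta>3$ and $k>2$, we can fix $s$ with

$$
1-2\alpha<s<\min\{\alpha+2\beta-2,\ k-1\}.
$$

Write the induction equation as

$$
\partial_tb+\Lambda^{2\beta}b=g:=\sum_i\partial_i(b_iu-u_ib).
$$

By (2) with $r=1+\alpha$, we have $\|g\|_{H^\alpha}\le C\|u\|_{H^{1+\alpha}}\|b\|_{H^{3/2}}$. Hölder's inequality in time and (7) give $\|g\|_{L^{4/3}H^\alpha}\le CE^2$.

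For $m\ge0$ and $0<t<T$ we have $(1+|\xi|)^me^{-t|\xi|^{2\beta}}\le Ct^{-m/(2\beta)}$. Apply this in Duhamel's formula, with $m=1$ for the data and $m=s+2-\alpha$ for the forcing:

$$
\|b(t)\|_{H^{s+2}}\le Ct^{-\frac1{2\beta}}\|b_0\|_{H^{s+1}}+C\int_0^t(t-\tau)^{-\frac{s+2-\alpha}{2\beta}}\|g(\tau)\|_{H^\alpha}\,d\tau .
$$

The first term is in $L^{4/3}(0,T)$ because $\beta\ge1$ and $s+1<k$. The kernel in the second term is integrable because $s+2-\alpha<2\beta$. Young's convolution inequality gives

$$
\|b\|_{L^{4/3}H^{s+2}}\le C\big(\|b_0\|_{H^k}+E^2\big).\tag{8}
$$

### Step 3. The vorticity

Because $s>1-2\alpha$, we have $H^s\subset L^p$ for some $p$ allowed in the Lemma. If $\alpha=0$, take $p=\infty$. Otherwise take $p>1/\alpha$ so close to $1/\alpha$ that $1-2/p<s$. Since also $s>0$, Sobolev embedding gives

$$
\|j\|_\infty\le C\|b\|_{H^{s+2}},\qquad
\|b\cdot\nabla j\|_p\le\|b\|_\infty\|\nabla j\|_p\le C\|b\|_{H^{3/2}}\|b\|_{H^{s+2}} .
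$$

By (7) and (8), the last two factors lie in $L^4(0,T)$ and $L^{4/3}(0,T)$ respectively, so their product is integrable. Apply the Lemma to the first equation of (6), with $f=b\cdot\nabla j$. This gives

$$
\int_0^T\big(\|\omega\|_\infty+\|j\|_\infty\big)\,dt\le T\|\omega_0\|_\infty+C(1+E)\big(\|b_0\|_{H^k}+E^2\big).\tag{9}
$$

The right side is finite, since $\omega_0\in H^{k-1}\subset L^\infty$. This contradicts (3). Hence $T=\infty$, and the Theorem is proved. ∎

## References

[A] L. Agelas, Global regularity for logarithmically critical 2D MHD equations with zero viscosity, *Monatsh. Math.* 181 (2016), 245–266.

[BKM] J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, *Comm. Math. Phys.* 94 (1984), 61–66.

[CC] A. Córdoba, D. Córdoba, A maximum principle applied to quasi-geostrophic equations, *Comm. Math. Phys.* 249 (2004), 511–528.

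[CKS] R. E. Caflisch, I. Klapper, G. Steele, Remarks on singularities, dimension and energy dissipation for ideal hydrodynamics and MHD, *Comm. Math. Phys.* 184 (1997), 443–455.

[CWY] C. Cao, J. Wu, B. Yuan, The 2D incompressible magnetohydrodynamics equations with only magnetic diffusion, *SIAM J. Math. Anal.* 46 (2014), 588–602.

[F] J. Fan, H. Malaikah, S. Monaquel, G. Nakamura, Y. Zhou, Global Cauchy problem of 2D generalized MHD equations, *Monatsh. Math.* 175 (2014), 127–131.

[JZ1] Q. Jiu, J. Zhao, A remark on global regularity of 2D generalized magnetohydrodynamic equations, arXiv:1306.2823.

[JZ2] Q. Jiu, J. Zhao, Global regularity of 2D generalized MHD equations with magnetic diffusion, *Z. Angew. Math. Phys.* 66 (2015), 677–687; arXiv:1309.5819.

[KN] A. Kiselev, F. Nazarov, Variation on a theme of Caffarelli and Vasseur, *J. Math. Sci.* 166 (2010), 31–39.

[KP] T. Kato, G. Ponce, Commutator estimates and the Euler and Navier–Stokes equations, *Comm. Pure Appl. Math.* 41 (1988), 891–907.

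[KT] H. Kozono, Y. Taniuchi, Limiting case of the Sobolev inequality in BMO, with application to the Euler equations, *Comm. Math. Phys.* 214 (2000), 191–200.

[MB] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[MM] Y. Maekawa, H. Miura, Upper bounds for fundamental solutions to non-local diffusion equations with divergence free drift, *J. Funct. Anal.* 264 (2013), 2245–2268.

[N] J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958), 931–954.

[TYZ] C. V. Tran, X. Yu, Z. Zhai, On global regularity of 2D generalized magnetohydrodynamic equations, *J. Differential Equations* 254 (2013), 4194–4216; arXiv:1302.6633.

[Y1] K. Yamazaki, Remarks on the global regularity of two-dimensional magnetohydrodynamics system with zero dissipation, arXiv:1306.2763.

[Y2] K. Yamazaki, On the global regularity of two-dimensional generalized magnetohydrodynamics system, arXiv:1306.2842.

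[YB] B. Yuan, L. Bai, Remarks on global regularity of 2D generalized MHD equations, arXiv:1306.2190.

[Ye] Z. Ye, Remark on the global regularity of 2D MHD equations with almost Laplacian magnetic diffusion, arXiv:2205.00688.

[YZ] B. Yuan, J. Zhao, Global regularity of 2D almost resistive MHD equations, arXiv:1602.04549.
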